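# An elementary proof that the $\mathbb C_+$-quotient of a contractible threefold is smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaliman and Saveliev proved, using gauge theory, that the quotient of a smooth contractible affine threefold by a nontrivial $\mathbb C_+$-action is a smooth contractible surface. We give a short proof that uses neither gauge theory nor the classification of open surfaces. A degree count shows that each local fundamental group of the quotient has order equal to its exponent. A perfect group with this property is trivial. The proof also applies to acyclic threefolds.

## 1. Introduction

Varieties are over $\mathbb C$, and homology has integer coefficients. *Acyclic* means having the homology of a point.

**Theorem.** *Let $X$ be a smooth acyclic affine threefold with a nontrivial algebraic $\mathbb C_+$-action, and let $\rho\colon X\to S=X/\!/\mathbb C_+$ be the quotient morphism. Then $S$ is a smooth acyclic affine surface and $\rho$ is surjective. If $X$ is contractible, so is $S$.*

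### Previous results

Miyanishi [Mi] proved that $S\cong\mathbb C^2$ when $X=\mathbb C^3$. Surjectivity of $\rho$ is due to Bonnet [Bo] for $\mathbb C^3$ and to Kaliman [Ka] in general. The contractible case of the Theorem is the main result of Kaliman and Saveliev [KS, Theorem 2.7].

Using [Ka] and the classification of quotient singularities, they show that $S$ is contractible, has simply connected smooth locus, and has only singularities of type $x^2+y^3+z^5=0$. The main difficulty is to exclude these singularities. I know of two ways to do so in the literature.

* Kaliman and Saveliev use a gauge-theoretic theorem of Taubes [Ta] and Fintushel–Stern [FS]: the Poincaré sphere admits no simply connected smooth homology cobordism to a homology sphere.
* The "affine Mumford theorem" of Gurjar, Koras, Miyanishi and Russell [GKMR1, Theorem 3.6] says that a contractible normal affine surface with simply connected smooth locus is smooth. It depends on the structure theory of open surfaces; see [GKMMR, Lemmas 1.5 and 1.6, Remark 1.7]. The related paper [GKMR2] treats surfaces of general type using the Bogomolov–Miyaoka–Yau inequality.

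### What is new

We replace these global theorems by an elementary divisibility argument, Proposition 4. We do not use the theory of quotient singularities or any result of [Ka] or [KS]. Surjectivity comes out of the same argument.

Both global theorems above require simple connectivity, whereas our proof of smoothness needs only acyclicity. I have not found the acyclic case stated in the literature.

Three ideas are borrowed. The comparison of Gysin sequences in Lemma 3 comes from [Ka, §3]. Small slices transverse to a fibre are used in [KS] to show that local fundamental groups are finite. The use of torsion-freeness of $H_2(S)$ in §5 appears in [GKMMR, Lemma 1.5].

## 2. Classical tools

We quote five classical results.

**(F1)** The ring of invariants of a $\mathbb C_+$-action on a normal affine threefold is finitely generated (Zariski [Za]).

**(F2)** The coordinate ring of a smooth acyclic affine variety is factorial (Fujita; see [GKMMR, Lemma 1.1]).

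**(F3)** If $Y$ is an affine surface, possibly singular, then $H_k(Y)=0$ for $k\ge3$ and $H_2(Y)$ is torsion-free ([Ha]; see [GKMMR, Lemma 1.2]).

**(F4)** A point of a normal surface whose link is simply connected is a smooth point (Mumford [Mu]).

**(F5)** Let $p$ be the smallest prime dividing the order of a finite group $G$. If a Sylow $p$-subgroup is cyclic, then it has a normal complement, so $G$ has a nontrivial cyclic quotient (Burnside; see [Is, Corollary 5.14]).

We also use the Thom isomorphism, in the following two ways.

**The Gysin sequence.** Let $M$ be a smooth manifold, let $g\colon M\to\mathbb C$ be a smooth function with $0$ as a regular value, and put $N=g^{-1}(0)$. There is an exact sequence
$$
H_k(M\setminus N)\to H_k(M)\xrightarrow{\ \mathrm{res}\ }H_{k-2}(N)\to H_{k-1}(M\setminus N).
$$
If $M$ is closed and oriented, then $\mathrm{res}[M]=[N]$, where $N$ has the induced orientation. The Thom class is the pullback by $g$ of the generator of $H^2(\mathbb C,\mathbb C\setminus0)$. Hence the sequence is natural for every smooth map $\varphi\colon M'\to M$ such that $0$ is also a regular value of $g\circ\varphi$.

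**Linking spheres.** A *linking sphere* of a curve in $X$ is the boundary of a small real $4$-ball transverse to the curve at a smooth point.

**Lemma 1.** *Let $Y\subset X$ be a closed algebraic subset of dimension at most $1$. Then $H_1(X\setminus Y)=H_2(X\setminus Y)=0$. The group $H_3(X\setminus Y)$ is generated by linking spheres, one for each irreducible curve in $Y$. Each may be centred at any smooth point of $Y$ on that curve.*

*Proof.* Let $Q$ be the finite set of singular or isolated points of $Y$. Since $X$ has real dimension $6$, we have $H_k(X\setminus Q)=H_k(X)=0$ for $k=1,2,3$. For these $k$, the group $H_k(X\setminus Y)$ is therefore a quotient of
$$
H_{k+1}(X\setminus Q,\,X\setminus Y)\cong H_{k-3}(Y\setminus Q).
$$
This group vanishes for $k=1,2$. For $k=3$ it is generated by transverse $4$-balls, one for each connected component of $Y\setminus Q$. ∎

## 3. The quotient map

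Let $B=\mathbb C[X]$, let $\partial\ne0$ be the locally nilpotent derivation defining the action, and let $A=\ker\partial$. By (F1), $S=\operatorname{Spec}A$ is an affine variety. The next lemma is standard.

**Lemma 2.** *$S$ is a normal surface. There is a nonzero $f\in A$, squarefree in both $A$ and $B$, such that $\Gamma=\{f=0\}\subset S$ and $E=\rho^{-1}(\Gamma)$ satisfy:*

*(a) $X\setminus E\cong(S\setminus\Gamma)\times\mathbb C$ over $S\setminus\Gamma$. In particular, $S\setminus\Gamma$ is smooth.*

*(b) The preimage of each irreducible component of $\Gamma$ is an irreducible surface dominating that component.*

*Moreover:*

*(c) Every nonempty fibre of $\rho$ has pure dimension $1$.*

*Proof.* The ring $A$ consists of the elements that the homomorphism $\exp(t\partial)\colon B\to B[t]$ sends to constant polynomials. So every divisor in $B$ of a nonzero element of $A$ lies in $A$. By (F2), it follows that $A$ is factorial, hence normal. It also follows that each prime $q\in A$ is prime in $B$ and satisfies $qB\cap A=qA$.

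Choose $y\in B$ with $a=\partial y\ne0$ and $\partial a=0$. If $b\in B[1/a]$ and $\partial^{n+1}b=0$, then $b-(\partial^nb)\,y^n/(n!\,a^n)$ is killed by $\partial^n$. By induction, $B[1/a]=A[1/a][y]$. The element $y$ is transcendental over $A$, as one sees by applying $\partial$ to a relation of least degree. Let $f$ be the product of the distinct prime factors of $a$. This gives (a) and $\dim S=2$.

Statement (b) holds because $A/qA\to B/qB$ is an injection of domains for each prime $q\in A$.

Every component of a fibre has dimension at least $1$. Suppose that a surface $\{q=0\}$, with $q\in B$ prime, lies over a point with maximal ideal $\mathfrak m\subset A$. Then $q$ divides a nonzero element of $A$, so $q\in A$. Thus $\mathfrak m\subset qB\cap A=qA$, which is impossible since $\mathfrak m$ has height $2$. This proves (c). ∎

Fix any finite set $F\subset\Gamma$ containing the singular points of $S$ and of $\Gamma$. The set $C=\rho^{-1}(F)\cup\operatorname{Sing}E$ has dimension at most $1$. Put
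$$
S^\circ=S\setminus F,\qquad \Gamma^\circ=\Gamma\setminus F,\qquad X^\circ=X\setminus C,\qquad E^\circ=E\setminus C.
$$
Since $f$ is squarefree, $0$ is a regular value of $f$ on $S^\circ$ and of $f\circ\rho$ on $X^\circ$. So $\rho$ induces a map of Gysin sequences
$$
\begin{array}{ccccccc}
H_k(X\setminus E)&\to&H_k(X^\circ)&\xrightarrow{\mathrm{res}}&H_{k-2}(E^\circ)&\to&H_{k-1}(X\setminus E)\\
\downarrow{\scriptstyle\cong}&&\downarrow&&\downarrow&&\downarrow{\scriptstyle\cong}\\
H_k(S\setminus\Gamma)&\to&H_k(S^\circ)&\xrightarrow{\mathrm{res}}&H_{k-2}(\Gamma^\circ)&\to&H_{k-1}(S\setminus\Gamma).
\end{array}
$$
The outer vertical arrows are isomorphisms by Lemma 2(a).

**Lemma 3.** *If $\alpha\in H_k(S^\circ)$ and $\mathrm{res}\,\alpha\in\rho_*H_{k-2}(E^\circ)$, then $\alpha\in\rho_*H_k(X^\circ)$. In particular, $H_1(S^\circ)=H_2(S^\circ)=0$.*

*Proof.* Write $\mathrm{res}\,\alpha=\rho_*\beta$. The right-hand isomorphism shows that $\beta$ maps to zero in $H_{k-1}(X\setminus E)$. So $\beta=\mathrm{res}\,\xi$ for some $\xi\in H_k(X^\circ)$. Then $\alpha-\rho_*\xi$ comes from $H_k(S\setminus\Gamma)$, and hence from $H_k(X\setminus E)$. This proves the first claim.

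Its hypothesis holds for every $\alpha$ when $k=1$, trivially, and when $k=2$, by Lemma 2(b). Since $H_1(X^\circ)=H_2(X^\circ)=0$ by Lemma 1, the second claim follows. ∎

## 4. The degree count

The *exponent* $\exp G$ of a finite group $G$ is the least common multiple of the orders of its elements. It divides $|G|$.

**Proposition 4.** *Let $s\in F$, let $\Sigma$ be the link of $s$ in $S$, and let $G=\pi_1(\Sigma)$. Then $\rho^{-1}(s)\neq\emptyset$, the group $G$ is finite, and $|G|=\exp G$.*

*Proof.* Embed $S$ in an affine space and take $\Sigma$ to be its intersection with a small sphere centred at $s$. This is a closed oriented $3$-manifold, connected because $S$ is normal. It meets $\Gamma$ transversally in circles $K_1,\dots,K_r$, which we orient so that
$$
\mathrm{res}[\Sigma]=[K_1]+\dots+[K_r].
$$
By the local conic structure of the pair $(S,\Gamma)$, the point $s$ has a punctured open neighbourhood $V\subset S^\circ$ containing $\Sigma$ such that
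$$
V\cong\Sigma\times\mathbb R,\qquad V\cap\Gamma=D_1\sqcup\dots\sqcup D_r,\qquad D_i\cong K_i\times\mathbb R,
$$
under a single homeomorphism.

Since $H_4(S)=0$, the map $H_3(\Sigma)\cong H_4(S,S\setminus s)\to H_3(S\setminus s)$ is injective. So $[\Sigma]$ has infinite order in $H_3(S\setminus s)$.

**Step 1: a multiple of $[\Sigma]$ lifts to $X^\circ$.** We claim that the map
$$
\rho_*\colon H_1\bigl(E^\circ\cap\rho^{-1}(D_i)\bigr)\to H_1(D_i)=\mathbb Z[K_i] \tag{1}
$$
is nonzero. By Lemma 2(b), $E^\circ$ contains an irreducible algebraic curve dominating the component of $\Gamma$ that contains $D_i$. Over the complement of a finite subset of that component, this curve is a finite covering. Choose a loop generating $H_1(D_i)$ that avoids the finite subset. Some positive power of it lifts to a closed loop, which proves the claim.

Let $e_i\ge1$ be the index of the image of (1), and put
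$$
e=\operatorname{lcm}(e_1,\dots,e_r).
$$
Then $\mathrm{res}(e[\Sigma])=\sum_i e[K_i]$ lies in $\rho_*H_1(E^\circ)$. By Lemma 3, $e[\Sigma]=\rho_*\xi$ for some $\xi\in H_3(X^\circ)$.

**Step 2: $e$ is an integer combination of degrees of linking spheres.** Let $L=\rho^{-1}(s)$. Its irreducible components $L_j$, if there are any, are curves in $C$. For each $j$, choose a linking sphere of $L_j$ centred at a smooth point of $C$. If it is small enough, it is a map
$$
\varphi_j\colon\mathbb S^3\to X^\circ\cap\rho^{-1}(V).
$$
After a small perturbation, $\varphi_j$ is transverse to $E^\circ$. Put $\psi_j=\rho\circ\varphi_j\colon\mathbb S^3\to V$. Then $0$ is a regular value of $f\circ\psi_j$. Define $d_j\in\mathbb Z$ by $\psi_{j*}[\mathbb S^3]=d_j[\Sigma]$ in $H_3(V)$.

By Lemma 1, the image of $\xi$ in $H_3(X\setminus L)$ equals $\sum_j a_j\,\varphi_{j*}[\mathbb S^3]$ for some integers $a_j$. Apply $\rho\colon X\setminus L\to S\setminus s$. Since $[\Sigma]$ has infinite order in $H_3(S\setminus s)$, we obtain
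$$
e=\sum_j a_jd_j. \tag{2}
$$
In particular, $L\ne\emptyset$ and some $d_j$ is nonzero.

**Step 3: $G$ is finite and $|G|$ divides each $d_j$.** Let $\pi\colon\widetilde V\to V$ be the universal covering. The space $\widetilde V$ deformation retracts onto the connected $3$-manifold $\widetilde\Sigma=\pi^{-1}(\Sigma)$. Each $\psi_j$ lifts to a map $\widetilde\psi_j\colon\mathbb S^3\to\widetilde V$. As some $d_j$ is nonzero, $H_3(\widetilde\Sigma)\neq0$. Hence $\widetilde\Sigma$ is compact and $G$ is finite.

Orient $\widetilde\Sigma$ by $\pi$, and write $\widetilde\psi_{j*}[\mathbb S^3]=m_j[\widetilde\Sigma]$. Then $d_j=|G|\,m_j$, so (2) becomes
$$
e=|G|\,m,\qquad\text{where } m=\sum_j a_jm_j\neq0. \tag{3}
$$

**Step 4: $e$ divides $(\exp G)\,m_j$ for each $j$.** Fix $i$ and $j$. Choose a component $\widetilde D$ of $\pi^{-1}(D_i)$. The circle $\widetilde K=\widetilde D\cap\widetilde\Sigma$ covers $K_i$ with degree $c_i$ equal to the order of the loop $K_i$ in $G$. Thus $c_i$ divides $\exp G$.

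Apply $\mathrm{res}$, taken with respect to $f\circ\pi$, to the equation $\widetilde\psi_{j*}[\mathbb S^3]=m_j[\widetilde\Sigma]$. The result is an equation in $H_1(\pi^{-1}(V\cap\Gamma))$. By naturality, its component in the direct summand $H_1(\widetilde D)$ reads
$$
\widetilde\psi_{j*}[\Lambda]=m_j[\widetilde K],\qquad\text{where }\Lambda=\widetilde\psi_j^{-1}(\widetilde D).
$$
Here $\Lambda$ is a closed oriented $1$-manifold, possibly empty: it is a union of components of the zero set of $f\circ\psi_j$. Applying $\pi_*$ gives
$$
\rho_*\varphi_{j*}[\Lambda]=c_im_j[K_i]\quad\text{in }H_1(D_i).
$$
But $\varphi_j(\Lambda)\subset E^\circ\cap\rho^{-1}(D_i)$, so this class lies in the image of (1). Therefore $e_i$ divides $c_im_j$, and hence divides $(\exp G)\,m_j$. This holds for every $i$, so $e$ divides $(\exp G)\,m_j$.

**Conclusion.** By Step 4 and (3), the integer $e=|G|\,m$ divides $(\exp G)\,m$. Since $m\ne0$, the order $|G|$ divides $\exp G$, and the two are equal. ∎

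## 5. Proof of the Theorem

For $s\in F$, let $\Sigma_s$ be the link of $s$ and let $G_s=\pi_1(\Sigma_s)$.

*Acyclicity.* By excision, $H_k(S,S^\circ)\cong\bigoplus_{s\in F}\widetilde H_{k-1}(\Sigma_s)$. Lemma 3 and the exact sequence of the pair give
$$
H_1(S)=0,\qquad H_2(S)\cong\bigoplus_{s\in F}H_1(\Sigma_s).
$$
The direct sum is finite by Proposition 4, and $H_2(S)$ is torsion-free by (F3). So both vanish. By (F3) again, $S$ is acyclic. We have also shown that each $G_s$ has trivial abelianization.

*Smoothness.* Since $|G_s|=\exp G_s$, each prime power dividing $|G_s|$ is the order of an element. So all Sylow subgroups of $G_s$ are cyclic. If $G_s$ were nontrivial, it would have a nontrivial cyclic quotient by (F5), which is impossible. Hence $G_s=1$, and $s$ is a smooth point by (F4). As $F$ contains all singular points of $S$, the surface $S$ is smooth.

*Surjectivity.* The image of $\rho$ contains $S\setminus\Gamma$ by Lemma 2(a), and it contains $F$ by Proposition 4. The set $F$ can be chosen to contain any given point of $\Gamma$, so $\rho$ is surjective.

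*Contractibility.* Suppose that $X$ is contractible. Every loop in the smooth surface $S$ can be moved off $\Gamma$. By Lemma 2(a) it then lifts to a loop in $X$, so it is null-homotopic. Thus $S$ is simply connected and acyclic. By the theorems of Hurewicz and Whitehead, it is contractible. ∎

**Remark.** The fundamental group of the link of $x^2+y^3+z^5=0$ is the binary icosahedral group $I$, which has order $120$ and exponent $60$. So Proposition 4 directly excludes the singularity for which [KS] needs gauge theory.

The hypothesis $H_3(X)=0$, used through Lemma 1 in Step 2, cannot be dropped. The smooth factorial affine threefold $\mathrm{SL}_2(\mathbb C)/I$ has $H_1=H_2=0$ and $H_3=\mathbb Z$. Its quotient by the left action of the upper unitriangular matrices is the singular surface $\mathbb C^2/I$.

## References

Statement numbers in [Ka], [KS] and [GKMMR] refer to the arXiv versions.

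[Bo] P. Bonnet, *Surjectivity of quotient maps for algebraic $(\mathbb C,+)$-actions and polynomial maps with contractible fibres*, Transform. Groups 7 (2002).

[FS] R. Fintushel and R. Stern, *Instanton homology of Seifert fibred homology three spheres*, Proc. London Math. Soc. 61 (1990).

[GKMMR] R. V. Gurjar, M. Koras, K. Masuda, M. Miyanishi and P. Russell, *$\mathbb A^1_*$-fibrations on affine threefolds*, arXiv:1211.1757.

[GKMR1] R. V. Gurjar, M. Koras, M. Miyanishi and P. Russell, *Affine normal surfaces with simply-connected smooth locus*, Math. Ann. 353 (2012).

[GKMR2] R. V. Gurjar, M. Koras, M. Miyanishi and P. Russell, *A homology plane of general type can have at most a cyclic quotient singularity*, arXiv:1012.4120.

[Ha] H. Hamm, *Zum Homotopietyp Steinscher Räume*, J. Reine Angew. Math. 338 (1983).

[Is] I. M. Isaacs, *Finite Group Theory*, Amer. Math. Soc., 2008.

[Ka] S. Kaliman, *Free $\mathbb C_+$-actions on $\mathbb C^3$ are translations*, Invent. Math. 156 (2004); arXiv:math/0207156.

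[KS] S. Kaliman and N. Saveliev, *$\mathbb C_+$-actions on contractible threefolds*, Michigan Math. J. 52 (2004); arXiv:math/0209306.

[Mi] M. Miyanishi, *Regular subrings of a polynomial ring*, Osaka J. Math. 17 (1980).

[Mu] D. Mumford, *The topology of normal singularities of an algebraic surface and a criterion for simplicity*, Publ. Math. IHÉS 9 (1961).

[Ta] C. H. Taubes, *Gauge theory on asymptotically periodic 4-manifolds*, J. Differential Geom. 25 (1987).

[Za] O. Zariski, *Interprétations algébrico-géométriques du quatorzième problème de Hilbert*, Bull. Sci. Math. 78 (1954).
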